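\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear,semicolon]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\app}{\mathsf{app}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Rx}{\mathsf{Rx}}
\newcommand{\er}{\mathsf{er}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\after}{\mathbin{/\!\!/}}
\newcommand{\slice}{{\downarrow}}
\DeclareMathOperator*{\colim}{colim}

\title{Coherence for the Untyped $\lambda$-Calculus:\\Conversions in All Dimensions}
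\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In a higher-categorical model of the untyped $\lambda$-calculus, terms denote
  points of a space and conversions denote paths. We determine how far the
  resulting hierarchy of identifications extends. The main result is a
  \emph{coherence theorem}: the free cartesian closed $\infty$-category on a
  reflexive object is a $(2,1)$-category, and so is the free one on an object
  equivalent to its own function space. The first statement holds for every
  orthogonal higher-order rewrite system, with no termination hypothesis. The
  fundamental groups that remain for $\beta$-conversion are left-orderable and
  include Thompson's group $F$, and it is undecidable whether two conversions
  are homotopic.
\end{abstract}

\section{Reflexive Objects}
\label{sec:intro}

Following \citet{scott}, a model of the untyped $\lambda$-calculus is a
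\emph{reflexive object} in a cartesian closed category: an object $D$ with maps
$\lam : D^D\to D$ and $\app : D\to D^D$ such that $\app\circ\lam=\id$. It is
\emph{extensional} when $\app$ is invertible. In a cartesian closed
$\infty$-category the equation becomes a specified path. A term in $m$
variables then denotes a point of the space $\Map(D^m,D)$, and a conversion
denotes a path in that space.

\citet{mq-domain,mq-theory} introduced models of this kind. They asked when two
conversions should count as equal, when two such equalities should count as
equal, and so on. We take the question to be about all cartesian closed
$\infty$-categories, so that it asks for the mapping spaces of the free model.
We show that the hierarchy stops at the first step. Call a space
\emph{aspherical} if $\pi_n$ vanishes at every base point for all $n\geq 2$. A
\emph{$(2,1)$-category} is an $\infty$-category with aspherical mapping spaces.

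\begin{theorem}[Coherence]\label{thm:main}~
\begin{enumerate}
\item The free cartesian closed $\infty$-category on a reflexive object is a
$(2,1)$-category. Its groupoid $\Map(D^m,D)$ is the groupoid of fractions of
the category of $\lambda$-terms in $m$ variables and $\beta$-reductions modulo
permutation. Two parallel reductions are homotopic exactly when they become
permutation equivalent after a common extension.
\item The free cartesian closed $\infty$-category on an extensional reflexive
object is a $(2,1)$-category.
\end{enumerate}
\end{theorem}

Coherence theorems are usually proved by normalization, and conclude that all
diagrams commute. Here the method is unavailable and the conclusion is false.

\begin{theorem}\label{thm:groups}
In the free cartesian closed $\infty$-category on a reflexive object:
\begin{enumerate}
\item the component of a term with a normal form is contractible;
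\item the fundamental group at any term is left-orderable, hence torsion-free;
\item both $\mathbb{Z}$ and Thompson's group $F$ occur as such groups; and
\item it is undecidable whether two $\beta$-conversions are homotopic.
\end{enumerate}
\end{theorem}

The proof starts from a simplicial set of terms whose redexes carry dimension
names. Its edges out of a vertex form a join-semilattice, and taking residuals
preserves joins. We prove that every simplicial set with this property is
aspherical, and then use asphericity to show that the syntax has the required
universal property. This gives the first half of Theorem~\ref{thm:main}, for an
arbitrary orthogonal system.

Extensionality requires a further idea, because $\beta$ and $\eta$ overlap and
no longer form an orthogonal system. We factor the retraction of $D$ onto $D^D$
through $n$ intermediate retracts. Each factorization is an orthogonal system,
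and the free extensional model is their geometric realization. The asphericity
theorem then applies a second time, in the new simplicial direction, to
$\eta$-expansions of entire $\beta$-conversion classes.

We treat extensionality as a property, so that the witness for $\eta$ is
determined by the witness for $\beta$. The models of \citet{mq-theory} may carry
two unrelated witnesses, and we make no claim about that additional structure.
Nor do we compute the fundamental groups in the extensional case.

\subsection*{Acknowledgements}

This paper rests on the theory of residuals and permutation equivalence of
\citet{levy}. Lemma~\ref{lem:division} adapts its abstract versions
\citep{stark,terese}. Rule symbols as term formers appear in the proof terms of
\citet{terese} and in the cartesian closed $2$-categories of
\citet{hirschowitz}. We index them by dimension names, with the conventions of
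cubical type theory \citep{ah}. The asphericity theorem is a relative of known
results for Garside groups and categories \citep{bestvina,witzel} and for
diagram groups \citep{farley}; the latter are orderable by \citet{gubasapir}.
The restriction on where to $\eta$-expand is the one used by \citet{jayghani}.
The closest coherence theorems concern cartesian closed bicategories
\citep{saville}, $\infty$-type theories \citep{uemura}, and terminating rewrite
systems \citep{kvr}, all by way of normalization. \citet{cohen} treats
first-order theories without termination, in dimension two.

\section{Programming language}
\label{sec:language}

Our framework is the simply typed $\lambda$-calculus over finitely many base
types. Typed terms are identified up to the $\beta\eta$-equality of this
framework, and are represented by their long normal forms.

\subsection{Terms}

A \emph{system} $\cR$ consists of finitely many typed constants and finitely
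many rules. A rule $\gamma$ is a pair of closed terms $\gamma_0,\gamma_1$ of the
same type, where $\gamma_0=\lambda X_1\dots X_k.\,l$. The term $l$ has base type
and is headed by a constant, and each $X_j$ occurs in it exactly once, applied
to distinct variables bound within $l$. These are the left-linear pattern
rewrite systems of \citet{mayrnipkow}.

A \emph{redex} of $M$ is a rule together with an occurrence in $M$ of an
instance of its $l$. Its \emph{pattern} consists of the nodes matched by the
symbols of $l$ outside the subterms headed by the $X_j$. We write $\Rx(M)$ for
the set of redexes of $M$. All our systems are \emph{orthogonal}, meaning that
distinct redexes of a term have disjoint patterns.

The untyped $\lambda$-calculus is the system with one base type $D$, constants
$\lam:(D\to D)\to D$ and $\app:D\to D\to D$, and one rule:
\[
\beta_0=\lambda F X.\,\app\,(\lam\,F)\,X
\qquad
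\beta_1=\lambda F X.\,F\,X.
\]
Its terms of type $D$ in $m$ variables of type $D$ are the untyped terms in
those variables, and its redexes are their $\beta$-redexes.

\subsection{Dimensions}

Let $\Psi$ be a finite set of dimension names. A \emph{term over $\Psi$} may
also contain constants $\gamma_x$, for $\gamma$ a rule and $x\in\Psi$, of the
same type as $\gamma_0$. A dimension substitution
$\psi:\Psi\to\Psi'\cup\{0,1\}$ acts by replacing $\gamma_x$ with
$\gamma_{\psi(x)}$. This action is functorial and commutes with term
substitution.

\begin{lemma}\label{lem:marking}
Terms over $\Psi$ correspond bijectively to pairs of an ordinary term $M$ and a
function $\mu:\Rx(M)\to\Psi\cup\{0\}$. A substitution that does not take the
value $1$ acts by composition with $\mu$.
\end{lemma}
\begin{proof}
In a long normal form, each $\gamma_x$ is applied to $k$ arguments
$\lambda\vec y.\,P_j$. Replace it by $\gamma_0$ and normalize. Because the $X_j$
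are applied only to variables, this replaces the node by a copy of the pattern,
to which each $P_j$ is attached once, up to renaming. Doing so everywhere yields
$M$ with some redexes labelled by names, and we label the others by $0$.

Conversely, given $(M,\mu)$, replace the patterns of the named redexes by rule
symbols, working from the outside in. By orthogonality each replacement leaves
the other redexes intact. The two constructions are inverse, and the last claim
is immediate from them.
\end{proof}

Take $\Psi=\Rx(M)$ and $\mu$ the identity, and substitute $1$ for the names in a
set $U\subseteq\Rx(M)$. The result is a pair $(M/U,\mu_U)$. We call $M/U$ the
\emph{development} of $U$, and $V/U:=\mu_U^{-1}(V)$ the set of \emph{residuals}
of $V$. For the $\lambda$-calculus these are the usual notions. Note that
$V\mapsto V/U$ preserves unions.

\begin{definition}
The simplicial set $X(\Gamma;A)$ has as $n$-simplices the terms of type $A$ in
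context $\Gamma$ over $\{x_1,\dots,x_n\}$. We identify $0,1,x_1,\dots,x_n$ with
the monotone maps $[n]\to[1]$, where $x_i(j)=1$ exactly when $j\geq i$.
Simplicial operators act on dimensions by precomposition.
\end{definition}

By Lemma~\ref{lem:marking}, an $n$-simplex is a term $M$ with a chain
$\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq U_n\subseteq\Rx(M)$, where
$U_i$ collects the redexes labelled by $x_1,\dots,x_i$. An operator
$\theta:[m]\to[n]$ sends it to $M/U_{\theta(0)}$ with the chain of sets
$U_{\theta(j)}/U_{\theta(0)}$.

\section{Residual complexes}
\label{sec:residual}

For a vertex $M$ of a simplicial set $X$, let $X_M$ be the simplicial set whose
$n$-simplices are the $(n+1)$-simplices of $X$ with first vertex $M$.

\begin{definition}
We say $X$ is a \emph{residual complex} when:
\begin{enumerate}
\item each $X_M$ is the nerve of a preorder $S(M)$ with binary joins; and
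\item for each edge $U:M\to N$, the map $V\mapsto V/U$ from
$\{V\in S(M)\mid V\geq U\}$ to $S(N)$ preserves binary joins, where $V/U$ is the
face $d_0$ of the $2$-simplex $U\leq V$.
\end{enumerate}
\end{definition}

Each $X(\Gamma;A)$ is a residual complex, with $S(M)$ the power set of
$\Rx(M)$. Infinite preorders will be needed in Section~\ref{sec:eta}.

\subsection{Basic lemmas}

Fix a residual complex $X$. By the simplicial identities, the degenerate edge
$0$ is least in $S(M)$, the map $V\mapsto V/U$ is monotone, and
\begin{equation}\label{eq:cube}
V/0=V,\qquad V/V=0,\qquad (W/U)/(V/U)=W/V\quad\text{for }U\leq V\leq W.
\end{equation}
Let $\Lv$ be the fundamental category of $X$, with composition written in
diagrammatic order. Its arrows are nonempty paths of edges modulo the relations
$U;(V/U)=V$ for $U\leq V$. For the $\lambda$-calculus it is L\'evy's category of
reductions modulo permutation.

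Call an edge $U:M\to N$ \emph{trivial} if $U\leq 0$. In that case $0/U$ is
trivial as well, and by \eqref{eq:cube} taking residuals along these two edges
gives inverse isomorphisms between $S(M)$ and $S(N)$. This has two consequences.
First, a trivial edge followed by any edge equals a single edge in $\Lv$.
Second, for $U\leq V$, the edge $V$ is trivial if and only if both $U$ and $V/U$
are. The trivial edges therefore form a groupoid. This groupoid embeds in $\Lv$,
because the relations connect a path of trivial edges only to other such paths,
and preserve its composite.

For arbitrary $U,V\in S(M)$ put $U\after V:=(U\vee V)/V$, which is determined up
to equivalence in the preorder. If $V\leq W$, then $(U\after V)\after(W/V)$ is
equivalent to $U\after W$, by join preservation and \eqref{eq:cube}. Hence
$U\after\rho$ is defined up to equivalence for every arrow $\rho$ of $\Lv$ out
of $M$, and it preserves joins in $U$. Let $\ell(\rho)$ be the least number of
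nontrivial edges in a path representing $\rho$.

\begin{lemma}[Division]\label{lem:division}
Let $\rho:M\to Z$ and $U\in S(M)$. Then $\rho=U;\rho'$ for some $\rho'$ if and
only if $U\after\rho$ is trivial. In that case $\rho'$ is unique and
$\ell(\rho')\leq\ell(\rho)$. Moreover, any two arrows with a common source can
be completed to a commutative square.
\end{lemma}
\begin{proof}
For $U'\geq U\after\rho$ we define an arrow $\tau(\rho,U,U')$ from the target of
$U$ to the target of $U'$. Represent $\rho$ as $V_1;\dots;V_k$. Choose edges
$U=U_0,U_1,\dots,U_k=U'$ and $W_1,\dots,W_k$ with $W_i\geq U_{i-1},V_i$ and
$W_i/V_i\leq U_i$. Let $\tau$ be the composite of the arrows
\[
t_i=(W_i/U_{i-1});\bigl(U_i/(W_i/V_i)\bigr).
\]
There is a least choice, with $W_i=U_{i-1}\vee V_i$ for all $i$ and
$U_i=W_i/V_i$ for $i<k$. Since $U_{i-1};t_i=V_i;U_i$, we have
\begin{equation}\label{eq:square}
U;\tau(\rho,U,U')=\rho;U'.
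\end{equation}

The arrow $\tau$ does not depend on the choices. Lowering $W_i$ to an admissible
$W$ leaves $t_i$ unchanged, because $W_i/W=(W_i/V_i)/(W/V_i)$. Lowering $U_i$ to
an admissible $\bar U$, for $0<i<k$, moves the factor $U_i/\bar U$ from $t_i$ to
$t_{i+1}$. By such moves, performed from left to right, every choice can be
lowered to the least one.

Nor does $\tau$ depend on the path. Suppose $V\leq V'$, and that $W$ has been
chosen at an edge $V'$ of the path. When $V'$ is replaced by $V;(V'/V)$, choose
$W$ at the first edge, and $W/V$ both between the edges and at the second edge.
By \eqref{eq:cube} the composite is the same.

If $U\after\rho$ is trivial, then \eqref{eq:square} gives
$\rho=U;\tau(\rho,U,0)$. Conversely, if $\rho=U;\rho'$, then $U\after\rho$ is
trivial. Choosing $W_i=V_i$ and $U_i=0$ for $i\geq1$, along a path that starts
with $U$, gives $\tau(\rho,U,0)=\rho'$. This proves uniqueness. With the least
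choice and $U'=0$, the second factor of each $t_i$ is trivial, and the first is
trivial whenever $V_i$ is. This bounds $\ell(\rho')$. The last claim follows by
iterating \eqref{eq:square}.
\end{proof}

When $\rho=U;\rho'$ we call $U$ a \emph{prefix} of $\rho$, with \emph{remainder}
$\rho'$. By the lemma, the prefixes of $\rho$ are closed downward and under
binary joins.

\subsection{Asphericity}

Let $X\slice Z$ be the simplicial set of pairs of a simplex of $X$ and an arrow
of $\Lv$ from its last vertex to $Z$. By Lemma~\ref{lem:division}, such a pair
is the same as an arrow $\rho:M\to Z$ with a chain of its prefixes. Its vertices
are $\rho$ and the successive remainders.

\begin{lemma}\label{lem:slice}
$X\slice Z$ is contractible.
\end{lemma}
\begin{proof}
By simplicial approximation it suffices to show that every map $f$ to
$X\slice Z$ from the nerve of a finite poset $K$ is null-homotopic. Write
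$\rho_v$ for the image of $v\in K$, and $U_{vw}$ for the edge assigned to
$v\leq w$. We argue by induction on $k=\max_v\ell(\rho_v)$.

If $k=0$, each $\rho_v$ is represented by a unique trivial edge $G_v$. Its
prefixes $U_{vw}$ are trivial, and $G_v/U_{vw}=G_w$ by uniqueness. Appending
$G_{v_0}$ to the chain assigned to $v_0<\dots<v_q$ therefore extends $f$ to the
cone on $K$.

If $k>0$, every $\rho_v$ has a prefix whose remainder has $\ell<k$. Indeed, if
$\ell(\rho_v)>0$, absorb the leading trivial edges of a shortest path into its
first nontrivial edge; otherwise take $0$. By recursion upward in $K$, let $G_v$
be a join of this prefix, the edges $U_{vw}$ for $w>v$, and the edges
$G_u/U_{uv}$ for $u<v$. All of these are prefixes of $\rho_v$. So $G_v$ is a
prefix of $\rho_v$, and its remainder has $\ell<k$.

The cylinder $|K|\times[0,1]$ has a standard triangulation with vertices $v$ and
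$v'$ for $v\in K$. Its simplices are the sets
$\{w_0,\dots,w_q,u_0',\dots,u_p'\}$ with
\[
u_0<\dots<u_p\leq w_0<\dots<w_q,
\]
where either list may be empty. Order each simplex as listed, with the unprimed
vertices first; this is compatible with passage to faces. If $w_0$ is present,
send the simplex to $\rho_{w_0}$ with the chain of prefixes
\[
U_{w_0w_1}\leq\dots\leq U_{w_0w_q}\leq
G_{u_0}/U_{u_0w_0}\leq\dots\leq G_{u_p}/U_{u_pw_0}.
\]
These inequalities follow from the choice of the $G_v$ and \eqref{eq:cube}.

By \eqref{eq:cube} the assignment commutes with every face that retains an
unprimed vertex. The face on $u_0',\dots,u_p'$ does not depend on $w_0$: if
$u_p<w_0$, compare with the simplex having both $u_p$ and $w_0$ as unprimed
vertices. We use that face as the image of the purely primed simplex. The result
is a homotopy from $f$ to a map sending each $v$ to the remainder of $\rho_v$
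after $G_v$, and the induction hypothesis applies to that map.
\end{proof}

\begin{theorem}\label{thm:aspherical}
Every residual complex is aspherical. Every arrow of its fundamental groupoid
has the form $\rho;\sigma^{-1}$ with $\rho,\sigma$ in $\Lv$, and parallel arrows
$\rho,\rho'$ of $\Lv$ are homotopic if and only if $\rho;\sigma=\rho';\sigma$ for
some $\sigma$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:division}, spans in $\Lv$ can be completed to squares and
every arrow is an epimorphism. So $\Lv$ admits a calculus of left fractions with
respect to all its arrows \citep[Ch.~I]{gz}, which gives the second sentence.

The universal cover of a component of $X$ is again a residual complex, so we may
assume $X$ is simply connected. Then by the second sentence any two objects of
$\Lv$ have a common target, and any two parallel arrows are coequalized. Thus
$\Lv$ is filtered. Since $\colim_Z\Lv(M,Z)$ is a point for each $M$, we have
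$X=\colim_Z X\slice Z$. This is a filtered colimit of contractible simplicial
sets, hence contractible.
\end{proof}

\begin{corollary}\label{cor:cover}
Let $Z_0\to Z_1\to\cdots$ be a sequence of edges, the $k$th of which is greatest
in $S(Z_k)$. Then $\colim_k X\slice Z_k$ is the universal cover of the component
of $Z_0$, and its fiber over $M$ is $H(M)=\colim_k\Lv(M,Z_k)$.
\end{corollary}
\begin{proof}
An edge $U:M\to N$ induces an injection $H(N)\to H(M)$, by uniqueness of
remainders. It is a surjection because $U$ is a prefix of any $\rho:M\to Z_k$
extended to $Z_{k+1}$. So the colimit is a covering of $X$, and it is
contractible by Lemma~\ref{lem:slice}.
\end{proof}

In $X(\Gamma;A)$ every term $Z_0$ starts such a sequence, namely
$Z_{k+1}=Z_k/\Rx(Z_k)$. We call it the \emph{canonical sequence} of $Z_0$.

\begin{corollary}\label{cor:normal}
Call $Z$ \emph{normal} if $S(Z)=\{0\}$. The component of a normal vertex is
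contractible and contains no other normal vertex.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:cover} to the constant sequence. Then $H(Z)$ is a
point, and every vertex of the component has an arrow to $Z$.
\end{proof}

\subsection{Groupoids of vertices}

Let $Y$ be a simplicial object in groupoids. For an object $y$ of $Y_0$, let
$Y_y$ be the simplicial groupoid whose $n$th term is the homotopy fiber over $y$
of the first-vertex functor $Y_{n+1}\to Y_0$.

\begin{corollary}\label{cor:groupoid}
Suppose that each $Y_y$ is levelwise equivalent to the nerve of a
join-semilattice $S(y)$. Suppose also that for each object $U$ of $Y_1$, from
$y$ to $y'$, the map $\{V\in S(y)\mid V\geq U\}\to S(y')$ induced by $d_0$
preserves binary joins. Then the geometric realization $|Y|$ is aspherical.
\end{corollary}
\begin{proof}
For a groupoid $P$ over $Y_0$, let $Y[P]_n$ be the homotopy pullback
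$Y_n\times_{Y_0^{n+1}}P^{n+1}$. Let $O$ be the set of objects of $Y_0$. Both
$O\to Y_0$ and the first-vertex functors have discrete homotopy fibers, so
$Y[O]$ is levelwise equivalent to a simplicial set $X$. An edge of $X$ out of
$y$ is an element of $S(y)$ with an isomorphism from its target to some object.
The slice $X_y$ is the nerve of the preorder that these edges inherit from
$S(y)$. Thus $X$ is a residual complex, and it remains to show
$|Y[O]|\simeq|Y|$.

Two maps $f,g:P\to P'$ over $Y_0$ induce simplicially homotopic maps
$Y[P]\to Y[P']$: apply $f$ at an initial segment of the vertices and $g$ at the
rest. Let $O_\bullet$ be the \v{C}ech nerve of $O\to Y_0$. There are maps over
$Y_0$ in both directions between any two of its terms, so every operator of
$m\mapsto|Y[O_m]|$ is an equivalence. The realization of this diagram is
therefore $|Y[O]|$. It is also $|Y|$, because $|O_\bullet|\simeq Y_0$ and
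realization commutes with finite products and with base change.
\end{proof}

\section{Models}
\label{sec:models}

Fix an orthogonal system $\cR$. Let $\cS$ be the simplicial category whose
objects are contexts, and in which the simplicial set of maps from $\Gamma$ to
$(A_1,\dots,A_m)$ is $\prod_j X(\Gamma;A_j)$. In each degree it is the syntactic
category of a simply typed calculus, so it has strict finite products and
exponentials. We regard it as a cartesian closed $\infty$-category, through a
fibrant replacement of mapping spaces that preserves finite products. By
Theorem~\ref{thm:aspherical} it is a $(2,1)$-category. When there are no
constants and no rules it is the ordinary free cartesian closed category on the
base types, which we call $\cP$.

We use the standard fact that small cartesian closed $\infty$-categories, with
the functors preserving finite products and exponentials, have limits, computed
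on the underlying $\infty$-categories. The same is then true of such categories
equipped with objects, points and paths, as below. We need two further lemmas.
The first is a variant of a criterion of \citet{nrs}.

\begin{lemma}\label{lem:initial}
In an $\infty$-category with finite limits, suppose that $I$ maps to every
object and that every endomorphism of $I$ is an equivalence. Then $I$ is
initial.
\end{lemma}
\begin{proof}
Every map $J\to I$ has a section, since a composite $I\to J\to I$ exists and is
invertible. An $n$-sphere in $\Map(I,Z)$, for $n\geq0$, is a map $I\to Z^{S^n}$.
Pull back the diagonal $Z\to Z^{S^n}$ along it. A section of the pullback shows
that the sphere is homotopic to a constant.
\end{proof}

\begin{lemma}\label{lem:strict}
Every small cartesian closed $\infty$-category $\cC$ is equivalent to a category
enriched in Kan complexes that has strict finite products and exponentials.
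\end{lemma}
\begin{proof}
Present $\cC$ by a simplicial category. The injective model structure on its
simplicial presheaves presents the $\infty$-category of presheaves on $\cC$
\citep[4.2.4.4]{lurie}. The underlying category is cartesian closed, and its
products, cofibrations and weak equivalences are objectwise. So it is a
cartesian model category in which every object is cofibrant. The fibrant objects
are thus closed under strict finite products and exponentials, and these compute
the $\infty$-categorical ones. The Yoneda embedding preserves both, so we may
take the fibrant objects that are equivalent to representables.
\end{proof}

It follows that $\cP$ is also free on the base types among cartesian closed
$\infty$-categories. Indeed, by Lemma~\ref{lem:strict} the usual interpretation
extends any choice of objects to a functor on $\cP$. A cartesian closed
endofunctor of the ordinary category $\cP$ that fixes the base types is
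isomorphic to the identity. So Lemma~\ref{lem:initial} applies.

Let $T$ be the list of the types of the constants of $\cR$, and $R$ the list of
the types of its rules. The two sides of the rules form arrows $g_0,g_1:T\to R$
of $\cP$.

\begin{definition}
A \emph{model} of $\cR$ in $\cC$ consists of an object for each base type, which
determines a cartesian closed functor $i:\cP\to\cC$; a point $c:1\to iT$; and a
path $h$ from $i(g_0)\circ c$ to $i(g_1)\circ c$.
\end{definition}

For the $\lambda$-calculus, a model is exactly a reflexive object. The category
$\cS$ contains a model, with $c$ the tuple of constants and $h$ the tuple of
edges $\gamma_{x_1}$.

\begin{theorem}\label{thm:free}
$\cS$ is the free cartesian closed $\infty$-category on a model of $\cR$.
\end{theorem}
\begin{proof}
We check the two hypotheses of Lemma~\ref{lem:initial}.

Given a model in $\cC$, we may assume that $\cC$ is as in
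Lemma~\ref{lem:strict} and that $i$ is the strict interpretation. Then $c$ is a
vertex of $\Map(1,iT)$ and $h$ is a map $\Delta^1\to\Map(1,iR)$. In degree $n$,
interpret the constants by $c$, and the symbols $\gamma_{x_j}$ by the composite
of $x_j:\Delta^n\to\Delta^1$ with $h$. This commutes with simplicial operators,
and defines a morphism of models $\cS\to\cC$.

Now let $\varphi$ be an endomorphism of the model $\cS$. Write
$X(A)=\Map_{\cS}(1,iA)$, a functor of $A\in\cP$. Then $\varphi$ induces a
natural endomorphism $\varepsilon$ of $X$ that fixes the pair $(c,h)$ up to
homotopy. Let $Q$ be the homotopy coequalizer of the two maps
\[
\cP(T\times R,-)\rightrightarrows\cP(T,-)
\]
given by precomposition with $\langle\id,g_0\rangle$ and
$\langle\id,g_1\rangle$. By the Yoneda lemma, a map $Q\to X$ is a point $c'$ of
$X(T)$ with a path from $(c',g_0c')$ to $(c',g_1c')$. Let $\iota:Q\to X$ be
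given by $c$ and the path that is constant in the first component and $h$ in the
second. Then $\varepsilon\circ\iota\simeq\iota$.

The space $Q(A)$ is a graph. Its vertices are the closed terms of type $A$, and
its edges are the closed terms over $\{x_1\}$. The map $\iota$ sends these to
the same vertices and edges of $X(A)$, so it is surjective on $\pi_0$ and on
every $\pi_1$. Hence $\varepsilon$ is the identity on $\pi_0$, and acts on each
$\pi_1$ as conjugation by a path. Since $X(A)$ is aspherical, $\varepsilon$ is
an equivalence. Because $\Map(A,B)\simeq\Map(1,B^A)$, the functor $\varphi$ is
fully faithful. It is essentially surjective because $\varphi\circ i\simeq i$.
\end{proof}

Theorems~\ref{thm:aspherical} and~\ref{thm:free} prove the first part of
Theorem~\ref{thm:main}. With Corollary~\ref{cor:normal} they also show that a
weakly normalizing orthogonal system presents an ordinary category.

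\section{Extensionality}
\label{sec:eta}

\subsection{Intermediate retracts}

For $n\geq0$, the system $\cR_n$ has base types $D_1,\dots,D_{n+1}$. We write
$D$ for $D_{n+1}$ and $D_0$ for $D\to D$. For $0\leq i\leq n$ it has two
constants and a rule:
\[
e_i:D_i\to D_{i+1},\qquad p_i:D_{i+1}\to D_i,\qquad
p_i\circ e_i\longmapsto\id_{D_i}.
\]
This system is orthogonal, and $\cR_0$ is the $\lambda$-calculus, with
$\lam=e_0$ and $\app=p_0$. Let $\cG_n$ be obtained from the category $\cS$ of
$\cR_n$ by replacing each mapping space with its fundamental groupoid. By
Theorems~\ref{thm:aspherical} and~\ref{thm:free}, $\cG_n$ is free on a model of
$\cR_n$.

A monotone map $\theta:[m]\to[n]$ induces a strict cartesian closed functor
$\theta^*:\cG_n\to\cG_m$. Let $a(i)$ be the number of $j$ with $\theta(j)<i$.
The functor sends $D_i$ to $D_{a(i)}$. It sends $e_i$ and $p_i$ to the
composites of the $e_j$ and of the $p_j$ with $\theta(j)=i$, an empty composite
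being the identity. It sends the $i$th rule to the arrow from
$\theta^*(p_i\circ e_i)$ to the identity, which is unique by
Corollary~\ref{cor:normal}. By this uniqueness, $\cG_\bullet$ is a strict
simplicial object. We write $\lam=e_n\circ\dots\circ e_0$ and
$\app=p_0\circ\dots\circ p_n$ for the images of the constants under
$\cG_0\to\cG_n$.

Let $\cG_n^D\subseteq\cG_n$ be the full subcategory on the contexts built from
$D$ alone. Every $\theta^*$ fixes these objects.

\begin{definition}
The simplicial category $\cS^\eta$ has the objects of $\cG_0$. Its mapping
spaces are the geometric realizations of the simplicial groupoids
$\cG_\bullet(\Gamma,\Delta)$.
\end{definition}

It has strict finite products and exponentials, preserved by
$\cG_0\to\cS^\eta$. Its reflexive object is extensional, because the term
$e_1\circ p_1$ of $\cR_1$ is an edge from $\id_D$ to $\lam\circ\app$.

\begin{lemma}\label{lem:eta-free}
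$\cS^\eta$ is the free cartesian closed $\infty$-category on an extensional
reflexive object.
\end{lemma}
\begin{proof}
Realization commutes with sums and finite products. So the nerve of $\cS^\eta$,
as a simplicial space, is the realization of the nerves of the $\cG_n^D$, and
$\cS^\eta$ is the colimit of the $\infty$-categories $\cG_\bullet^D$. A functor
out of $\cS^\eta$ or $\cG_n^D$ is cartesian closed exactly when its restriction
to $\cG_0$ is, since all objects, projections and evaluation maps come from
$\cG_0$. Hence the space of cartesian closed functors $\cS^\eta\to\cC$ is the
limit of the cosimplicial space $\mathcal{E}^\bullet$, where $\mathcal{E}^n$ is
the space of cartesian closed functors $\cG_n^D\to\cC$ that invert $\app$.

Every object of $\cG_n$ is a retract of an object of $\cG_n^D$. So a functor in
$\mathcal{E}^n$ extends essentially uniquely to $\cG_n$, with values in the
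idempotent completion of $\cC$ \citep[\S5.1.4]{lurie}. The extension is
cartesian closed, because its comparison maps are retracts of equivalences. It
inverts $e_n\circ\dots\circ e_0$, and each $e_i$ has a retraction, so it inverts
every $e_i$. In particular it lands in $\cC$.

Thus $\mathcal{E}^n$ is the space of models of $\cR_n$ in $\cC$ in which every
$e_i$ is invertible. A retraction of an equivalence is a contractible choice,
and so is a factorization of an equivalence into $n+1$ equivalences. Restriction
along $\cG_0\to\cG_n$ is therefore an equivalence
$\mathcal{E}^n\to\mathcal{E}^0$. These restrictions commute with all
cosimplicial operators, so the limit is $\mathcal{E}^0$. That is the space of
extensional reflexive objects of $\cC$.
\end{proof}

It remains to show that the mapping spaces of $\cS^\eta$ are aspherical. Fix
$\Gamma$ and $A$ built from $D$. Let $X^n$ be the complex $X(\Gamma;A)$ of
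$\cR_n$, and $Y_n$ its fundamental groupoid. We verify the hypotheses of
Corollary~\ref{cor:groupoid}.

\subsection{Expansions}

The first-vertex functor $Y_n\to Y_0$ is induced by the simplicial map
$\er:X^n\to X^0$ that erases $e_i$, $p_i$ and the $i$th rule symbols for all
$i\geq1$.

A \emph{position} of a term $M$ of $X^0$ is an occurrence of a subterm of type
$D$. It is \emph{open} if that subterm is neither headed by $\lam$ nor the first
argument of $\app$. A term $N$ with $\er(N)=M$ is given by a string of symbols
$e_i,p_i$ with $i\geq1$ at each position. Read from the inside out, the string
is a \emph{walk} on the indices $\{1,\dots,n+1\}$ of the base types, in which
$e_i$ steps up and $p_i$ steps down. The walk starts at $1$ if the subterm is
headed by $\lam$, and at $n+1$ otherwise. It ends at $1$ if the subterm is the
first argument of $\app$, and at $n+1$ otherwise.

Call $N$ \emph{reduced} if it has no redex for a rule $i\geq1$. This says that
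no walk has a peak, so that each walk first descends and then ascends. At a
position that is not open there is just one such walk. In particular the walk
between the $\app$ and the $\lam$ of a $\beta$-redex is empty, so $\er$ is a
bijection from the redexes of $N$ to those of $M$. At an open position the walk
is determined by its minimum. Let $E_i$ be the set of open positions at which
the minimum is at most $i$. Reduced terms over $M$ then correspond to chains
$E_1\subseteq\dots\subseteq E_n$ of sets of open positions.

We write $M[E_1,\dots,E_n]$ for the image of $M$ under $\cG_0\to\cG_n$, with
these walks inserted at the open positions. It reduces to the corresponding
reduced term by cancelling peaks. If $\theta:[m]\to[n]$ satisfies $\theta(0)=0$,
and we put $E_0=\emptyset$, then
\begin{equation}\label{eq:reindex}
\theta^*\bigl(M[E_1,\dots,E_n]\bigr)=M[E_{\theta(1)},\dots,E_{\theta(m)}].
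\end{equation}
Indeed, a minimum $i$ becomes $a(i)$, and $a(i)\leq j$ exactly when
$i\leq\theta(j)$.

\begin{lemma}\label{lem:fibers}
Let $Z_0\to Z_1\to\cdots$ be a canonical sequence in $X^0$, and let $S_k$ be the
power set of the open positions of $Z_k$. There are union-preserving maps
$S_k\to S_{k+1}$ such that $Y_{Z_0}$ is levelwise equivalent to the nerve of
$S(Z_0):=\colim_k S_k$. A chain $E_1\subseteq\dots\subseteq E_n$ in $S_k$ is
represented by $Z_k[E_1,\dots,E_n]$.
\end{lemma}
\begin{proof}
Since $X^n$ and $X^0$ are aspherical, the homotopy fiber of $Y_n\to Y_0$ is that
of $\er$. By Corollary~\ref{cor:cover} this is $\colim_k P_k$, where
$P_k=X^n\times_{X^0}(X^0\slice Z_k)$. A vertex of $P_k$ is a term $N$ with an
arrow $\rho:\er(N)\to Z_k$. The edges out of it are the sets of redexes of $N$
whose erasure is a prefix of $\rho$. These sets are closed under subsets and
unions, so $P_k$ is a residual complex.

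A vertex $(N,\rho)$ is normal exactly when $N$ is reduced and $\rho$ is the
identity of $Z_k$. Every vertex has an arrow to a normal one. To see this, first
cancel all peaks, which shrinks $N$ and leaves $\rho$ unchanged. Then lift the
first nontrivial edge of a shortest path for $\rho$, and continue by induction
on $\ell(\rho)$. By Corollary~\ref{cor:normal}, $P_k$ is equivalent to its set
of normal vertices, that is, to the set of chains of length $n$ in $S_k$.

The map $P_k\to P_{k+1}$ is computed on a reduced term by developing all its
redexes and then cancelling peaks. After the development, the walk at a position
$q$ of $Z_{k+1}$ is the concatenation of the walks at a list of positions of
$Z_k$. That list depends only on $q$, since the strings take no part in the
substitutions. Walks are joined only at type $D$, so if $q$ is open then every
position in its list is open. Cancelling a peak does not change the minimum of a
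walk. Hence each $E_i$ is sent to the set of open $q$ whose list meets $E_i$.

This operation preserves unions and is independent of $i$ and $n$. Chains
commute with filtered colimits, and compatibility with simplicial operators is
\eqref{eq:reindex}.
\end{proof}

\begin{lemma}\label{lem:joins}
The maps between the semilattices $S(y)$ induced by $d_0$ preserve binary joins.
\end{lemma}
\begin{proof}
An element of $S(Z_0)$ and two elements above it are represented, at some common
stage $M=Z_k$, by sets $E\subseteq E',E''$ of open positions. The claim is
invariant under isomorphism in $Y_1$, so we may take the given edge to be
$M[E]$. Its target $M'$ is obtained by replacing the subterm $N$ at each
position of $E$ with $\lam(\lambda a.\,\app\,N\,a)$. The open positions outside
$E$ remain open in $M'$.

The face $d_0:\cG_2\to\cG_1$ sends $e_0$ and $p_0$ to identities and lowers the
other indices by one. It preserves $\lam$ and $\app$. It sends the walk with
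minimum $1$ to $\lam\circ\app$, and the walk with minimum $2$ to $e_1\circ p_1$.
Therefore
\[
d_0\bigl(M[E,E']\bigr)=M'[E'\setminus E],
\]
and likewise for $E''$ and $E'\cup E''$. Removing $E$ preserves unions, and the
map from sets of open positions of $M'$ to $S(M')$ preserves joins.
\end{proof}

By Lemmas~\ref{lem:fibers} and~\ref{lem:joins} and
Corollary~\ref{cor:groupoid}, $|Y|$ is aspherical. With
Lemma~\ref{lem:eta-free}, this completes the proof of Theorem~\ref{thm:main}.

\section{Fundamental groups}
\label{sec:groups}

We return to $\beta$-conversion, in the usual untyped notation, and prove
Theorem~\ref{thm:groups}. Its first part is Corollary~\ref{cor:normal}. By
Theorem~\ref{thm:aspherical}, the fundamental group at $M$ consists of the pairs
of parallel arrows of $\Lv$ out of $M$, modulo common extension.

\subsection{Order}

The \emph{index} of a redex is the number of $\lambda$'s to the left of its own
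$\lambda$. Developing redexes of index greater than $i$ leaves each redex of
index at most $i$ with a single residual, of the same index, and produces no
other redex of index at most $i$.

By the standardization theorem, every reduction is permutation equivalent to a
standard one \citep[\S12.3]{barendregt}, and along a standard reduction the
indices do not decrease. The first step of a standard reduction for $\rho$ is
therefore the leftmost redex that is a prefix of $\rho$. By uniqueness of
remainders, $\rho$ determines the whole reduction. Let the \emph{code} of $\rho$
be its sequence of indices, followed by $\infty$. Comparing codes
lexicographically orders the arrows out of $M$ linearly.

\begin{lemma}\label{lem:order}
If $\rho<\sigma$, then $\pi;\rho<\pi;\sigma$.
\end{lemma}
\begin{proof}
We may assume that $\pi$ is an edge $U$, and argue by induction on the total
length of the codes of $U;\rho$ and $U;\sigma$. If $U$ is empty there is nothing
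to prove. Otherwise let $u$ be the leftmost redex that is a prefix of either
composite.

If $u\in U$, both codes begin with $u$. The remainders are $(U/u);\rho$ and
$(U/u);\sigma$, and the induction hypothesis applies.

If $u\notin U$, then all of $U$ lies to the right of $u$, so $u$ has a single
residual $u'$, of the same index. The same holds for each redex to the left of
$u$. By Lemma~\ref{lem:division}, any one of these redexes is a prefix of
$U;\rho$ exactly when its residual is a prefix of $\rho$, and likewise for
$\sigma$. Hence $u'$ is the leftmost redex that is a prefix of $\rho$ or of
$\sigma$. If it is a prefix of only one of them, both comparisons are decided at
the first entry, in the same way. Otherwise $\rho=u';\rho'$ and
$\sigma=u';\sigma'$ with $\rho'<\sigma'$. The two composites are then
$u;(U/u);\rho'$ and $u;(U/u);\sigma'$, and the induction hypothesis applies
again.
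\end{proof}

Take the canonical sequence of a term $Z_0$, and a nonprincipal ultrafilter on
$\mathbb{N}$. Distinct elements of $H(M)=\colim_k\Lv(M,Z_k)$ have distinct
representatives at all large stages $k$. Order them as their representatives are
ordered on a set of stages in the ultrafilter. This is a linear order, and by
Lemma~\ref{lem:order} each edge acts by an order isomorphism. By
Corollary~\ref{cor:cover}, the fundamental group at $Z_0$ acts freely on the
linearly ordered set $H(Z_0)$, preserving the order. It is therefore
left-orderable.

\subsection{Examples}

\paragraph{The integers}
The term $\Omega=(\lambda a.\,aa)(\lambda a.\,aa)$ has one redex and is its own
only reduct. So $\Lv(\Omega,\Omega)=\mathbb{N}$, and the fundamental group at
$\Omega$ is $\mathbb{Z}$.

\paragraph{Thompson's group}
Put
\[
A=\lambda b.\lambda w.\,w\,(w\,b\,w)\,w,\qquad
g(N)=A\,N\,A,\qquad
h(N)=(\lambda w.\,w\,(w\,N\,w)\,w)\,A.
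\]
Then $g(N)\to_\beta h(N)\to_\beta g(g(N))$. For a variable $a$, every reduct of
$g(a)$ is a word in $g$ and $h$ applied to $a$. Each letter contributes exactly
one redex, and contracting it leaves every other redex with exactly one
residual. Permutation equivalence thus only exchanges independent steps, and the
arrows from $g(a)$ to $g^n(a)$ are the binary trees with $n$ leaves.

Every reduct reduces further to some $g^n(a)$. The fundamental group at $g(a)$
therefore consists of the pairs of binary trees with equally many leaves, modulo
grafting the same forest onto both. This is Thompson's group $F$ \citep{cfp}.

\paragraph{Undecidability}
For a term $N$, let $\omega$ be the loop at $N\,\Omega$ that contracts the
argument. If $N$ is convertible to $\lambda a.\lambda b.\,b$, then $N\,\Omega$
has a normal form, so $\omega$ is null-homotopic.

If instead $N$ does not reduce to an abstraction, every reduct of $N\,\Omega$
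has the form $N'\,\Omega$. The number of contractions of the argument is then
invariant under permutation. So $\omega;\sigma\neq\sigma$ for all $\sigma$, and
$\omega$ is not null-homotopic.

Both sets of terms $N$ are nonempty and closed under conversion. By Scott's
theorem, no recursive set separates two such sets
\citep[Theorem~6.6.2]{barendregt}. Hence it is undecidable whether $\omega$ is
homotopic to the empty conversion, which completes the proof of
Theorem~\ref{thm:groups}.

\end{document}
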